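\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{recall}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\BPP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
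\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}

\title[Spectral lifts and H-dR degeneration without HKR]{Lifting to truncated ring spectra and Hodge--de Rham degeneration without HKR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Devalapurkar proved Hodge--de Rham degeneration for smooth proper $\FF_p$-schemes $X$ of dimension $<p^n$ such that $\QCoh(X)$ lifts to $\BP{n-1}$ and the Hochschild--Kostant--Rosenberg (HKR) spectral sequence degenerates. We replace $\BP{n-1}$ by a finite $\E{\infty}$-ring generalizing $\Z/p^2$. We remove the HKR hypothesis when $\co_X$ lifts to a sheaf of $\E{2}$-algebras, and also when $p$ is odd and $\dim X<2p$. The hypothesis cannot be removed outright: there is a smooth projective fivefold over $\FF_2$ with a nonclosed global $1$-form whose derived category lifts to $\MU_{(2)}$.
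\end{abstract}

\maketitle

Let $X$ be a smooth proper scheme over $k=\FF_p$. Deligne and Illusie \cite{DI} proved that the Hodge--de Rham spectral sequence
$$E_1^{t,s}=H^s(X,\Omega^t_X)\Rightarrow H^{s+t}_{\mathrm{dR}}(X)$$
degenerates at $E_1$ when $\dim X\le p$ and $X$ lifts to $\Z/p^2$. Petrov \cite{Pet} showed that this can fail in dimension $p+1$, even given a lift to $\Z_p$.

Devalapurkar \cite[Theorem 2]{Dev} went past this bound by lifting to ring spectra. He obtained degeneration for $\dim X<p^n$, provided that $\QCoh(X)$ lifts to a smooth and proper $\BP{n-1}$-linear $\infty$-category and that the HKR spectral sequence degenerates. He suggested that the second condition should be unnecessary if $\co_X$ lifts to a sheaf of $\E{2}$-algebras. In this note we prove that suggestion over a much smaller base, and we show that the condition cannot simply be deleted.

\begin{recall}\label{recall}
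For $X$ smooth, put $K=F_*\Omega_X^\bullet$, so that $\cH^t(K)\cong\Omega^t_X$. If $X$ is proper, the Hodge--de Rham spectral sequence degenerates exactly when the conjugate spectral sequence $E_2^{s,t}=H^s(X,\Omega_X^t)\Rightarrow H^{s+t}(X,K)$ does. The HKR spectral sequence runs from Hodge cohomology to $\HH_*(X)=\HH_*(X/k)$, and the Tate spectral sequence runs from $\HH_*$ to $\HP_*$. If both of these degenerate, so do the Hodge--de Rham and de Rham-to-$\HP$ spectral sequences \cite[Remark 3.6]{ABM}.

We have $\pi_*\THH(k)=k[\sigma]$ with $|\sigma|=2$, and $\THH/\sigma=\HH$. For a smooth $k$-algebra $A$, we have $\pi_*\THH(A)=\Omega_A^*[\sigma]$ by \cite{Hes}. Let $A^\bullet$ be the \v{C}ech nerve of a quasisyntomic cover of $A$ by a quasiregular semiperfect ring. By \cite[\S 8]{BMS}, each $\THH(A^m)$ is even, meaning that its odd homotopy vanishes. Moreover, there is a natural $A$-linear quasi-isomorphism
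\begin{equation}\label{bms}
\pi_{2i}\THH(A^\bullet)\simeq\tau^{\le i}F_*\Omega_A^\bullet,
\end{equation}
under which $\sigma$ is the inclusion of $\tau^{\le i}$ in $\tau^{\le i+1}$. The resulting motivic filtration on $\THH(X)$ has $\gr^i=R\Gamma(X,\tau^{\le i}K)[2i]$. It maps to the HKR filtration on $\HH(X)$, inducing $\tau^{\le i}K\to\Omega_X^i[-i]$ on graded pieces.
\end{recall}

Fix an integer $n\ge1$. Construction \ref{Dn} below gives an $\E{\infty}$-ring $D_n$ whose only nonzero homotopy groups are
$$\pi_0D_n=\Z/p^2,\qquad \pi_{2i}D_n=\FF_p\quad(0<i<p^{n-1}).$$
In particular $D_1=\Z/p^2$. There are $\E{3}$-maps $\BP{n-1}\to\tau_{\le2p^{n-1}-2}\BPP\to D_n$, where $\BP{n-1}$ is an $\E{3}$-$\BPP$-algebra form as in \cite{HW}, $p$-completed or not. So a lift to $\BP{n-1}$ yields a lift to $D_n$, and a lift to $\BPP$ yields one for every $n$.

We use two notions of lifting to an $\E{3}$-ring $R$ over $k$.
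\begin{itemize}
\item A \emph{lift} of a small $k$-linear stable $\infty$-category $\cC$ is a small $R$-linear stable $\infty$-category with base change $\cC$. It need not be smooth or proper. The compact objects in a lift of $\QCoh(X)$ as in \cite{Dev} form a lift of $\Perf(X)$.
\item A \emph{central lift} of $X$ consists of a closed immersion $\iota:X\to P$ into a smooth separated $k$-scheme, and a presheaf on the affine opens of $P$ of pairs $(\wt B,\wt A)$ with base change $(\co_P,\iota_*\co_X)$. Here $\wt B$ is an $\E{2}$-$R$-algebra and $\wt A$ is an $\E{1}$-$\wt B$-algebra.\footnote{That is, $\wt B$ is an algebra and $\wt A$ is a left $\wt B$-module in the monoidal $\infty$-category of $\E{1}$-$R$-algebras.} A lift of $\co_X$ to a sheaf of $\E{2}$-$R$-algebras is a central lift with $P=X$.
\end{itemize}

Our main results are the following two theorems.

\begin{theorem}\label{main}
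Let $X$ be smooth and proper over $\FF_p$ with $\dim X\le p^n$. The Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$ under any one of the following assumptions:
\begin{enumerate}[\rm(a)]
\item $X$ has a central lift to $D_n$; for instance, $\co_X$ lifts to a sheaf of $\E{2}$-$\BP{n-1}$-algebras.
\item $\Perf(X)$ lifts to $D_n$, $p$ is odd, and $\dim X<2p$.
\item $\Perf(X)$ lifts to $D_n$, and the HKR spectral sequence degenerates.
\end{enumerate}
In case {\rm(c)}, the de Rham-to-$\HP$ spectral sequence degenerates as well.
\end{theorem}

\begin{theorem}\label{counter}
There is a smooth projective fivefold $X$ over $\FF_2$ such that $\QCoh(X)$ lifts to a smooth and proper $\MU_{(2)}$-linear $\infty$-category, and such that $d:H^0(X,\Omega_X^1)\to H^0(X,\Omega^2_X)$ is nonzero. Consequently, for $p=2$ and every $3\le n\le\infty$, \cite[Theorem 2]{Dev} is false without its HKR hypothesis.
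\end{theorem}

Parts (c) and (a) of Theorem \ref{main} follow from two statements that hold in every dimension.

\begin{prop}\label{nc}
Let $\cC$ be a smooth and proper $k$-linear $\infty$-category that lifts to $D_n$. Then every cyclic torsion summand $k[\sigma]/\sigma^j$ of $\pi_*\THH(\cC)$ has $p^n\mid j$. If $\HH_*(\cC/k)$ is concentrated in an interval $[a,a+2p^n]$, then $\pi_*\THH(\cC)$ is free over $k[\sigma]$, and the Tate spectral sequence degenerates.
\end{prop}

\begin{prop}\label{grading}
Let $X$ be a smooth $k$-scheme with a central lift to $D_n$ along $\iota:X\to P$. In the derived category of $\co_P$-modules, there is a decomposition
$$\iota_*F_*\Omega_X^\bullet\simeq\bigoplus_{a\in\Z/p^n}K_a,\qquad \cH^j(K_a)=0\ \text{ unless }j\equiv a\pmod{p^n}.$$
\end{prop}

Indeed, $\HH_j(X)=0$ for $|j|>\dim X$, so (c) follows from Proposition \ref{nc} and Recollection \ref{recall}. Under (a), Proposition \ref{grading} shows that the only possible conjugate differentials are $H^s(X,\Omega_X^{p^n})\to H^{s+p^n+1}(X,\co_X)$, and their targets vanish.

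\begin{remark}
For $n=1$, the degeneration in Proposition \ref{nc} is Mathew's theorem \cite{Mat}, whose strategy we follow, as does \cite{Dev}. For smooth and proper lifts to $\BP{n-1}$, it is \cite[Proposition 3]{Dev}. For $n=1$ and $P=X$, Proposition \ref{grading} recovers the existence of the $\Z/p$-grading of Drinfeld, Bhatt--Lurie and Li--Mondal \cite{BL,LM}; see also \cite{AS}. The operators in its proof are analogues of the Sen operator, and higher Sen operators were anticipated in \cite{Dev,Dev2}. Our comparison of two covers adapts the descent arguments for the even filtration in \cite{HRW,Pst}. Wagner \cite{Wag} has used that filtration and spherical $\E{2}$-lifts to study $q$-de Rham cohomology.
\end{remark}

\begin{remark}\label{petrov}
Let $p$ be odd, and let $\mathfrak X/\Z_p$ be Petrov's example of relative dimension $p+1$. By Theorem \ref{main}(b), $\Perf(\mathfrak X)$ does not lift to $\BP{1}$, nor even to $\tau_{\le2p-2}\BP{1}$. A nonliftability statement of this kind appears in \cite{Dev}, conditionally on HKR degeneration. We thus obtain, for $n=1$ and odd $p$, the smooth proper $\BP{n-1}$-linear category with no lift to $\BP{n}$ that is asked for there.
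\end{remark}

We begin the proofs by constructing $D_n$. For an $\E{\infty}$-ring $A$ we have $\THH(A)=S^1\otimes A$. Extending an $\E{\infty}$-map $A\to L$ to $\THH(A)$ is therefore the same as giving a based loop in the space $\mathrm{Map}(A,L)$ of $\E{\infty}$-maps.

\begin{construction}\label{Dn}
Let $Z=\tau_{\le2p^{n-1}}\THH(k)$. The truncation map $\THH(k)\to Z$ is a loop $\gamma$ in $\mathrm{Map}(k,Z)$, or equivalently a map $\gamma:k\to k\times_Zk$. Let $c:k\to k\times_Zk$ be the constant loop, and define $D_n$ as the pullback of
$$k\xrightarrow{\ \gamma\ }k\times_Zk\xleftarrow{\ c\ }k.$$
The two projections $D_n\to k$ agree, and their fiber is $\Sigma^{-2}(Z/k)$. By construction, $\gamma$ becomes null in $\mathrm{Map}(D_n,Z)$.

The fiber sequence gives the stated higher homotopy groups, and shows that $\pi_0D_n=D_1$ has order $p^2$. If $D_1$ were a $k$-algebra, then $\gamma$ itself would be null for $n=1$. This is impossible since $\sigma\ne0$ in $Z$. Hence $\pi_0D_n=\Z/p^2$.

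As in \cite{Dev}, we use that $B^4\mathrm{BU}=\mathrm{BU}\langle6\rangle$ has only even cells. The space $B^5\mathrm{GL}_1(D_n)$ has only odd homotopy, so every map to it from $B^4\mathrm{BU}$ is null. The universal property of Thom spectra \cite{ACB} then gives an $\E{4}$-map $\MU\to D_n$. Since $\BPP$ is an $\E{4}$-retract of $\MU_{(p)}$ \cite{BM}, we get an $\E{4}$-map $\BPP\to D_n$. It factors through the $p$-completion of $\tau_{\le2p^{n-1}-2}\BPP$, which is also the corresponding truncation of $\BP{n-1}^\wedge_p$.
\end{construction}

The ring $Z$ only sees powers of $\sigma$ up to $\sigma^{p^{n-1}}$. We reach $p^n-1$ by concatenating loops.

\begin{lemma}\label{translate}
There is an even $\E{\infty}$-$k$-algebra $L$, with $L_*:=\pi_*L=Q[\sigma]$ for a finite-dimensional graded $k$-algebra $Q$ having $Q_0=k$, together with:
\begin{enumerate}[\rm(i)]
\item an element $s\in Q_2$ such that $s^{p^n-1}\neq0$ and $s^{p^n}=0$;
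\item $\E{\infty}$-$k$-algebra maps $\alpha,\beta:\THH(k)\to L$ with $\alpha(\sigma)=\sigma$ and $\beta(\sigma)=\sigma+s$, whose restrictions to $\THH(D_n)$ are homotopic as $\E{\infty}$-maps.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=n(p-1)$ and $L=\THH(k)\otimes_kZ^{\otimes_kr}$. Then
$$Q=k[s_1,\dots,s_r]/(s_1^{p^{n-1}+1},\dots,s_r^{p^{n-1}+1}).$$
The tensor factors give loops $\alpha,\gamma_1,\dots,\gamma_r$ in $\mathrm{Map}(k,L)$. Let $\beta$ be their concatenation. Each $\gamma_i$ is null on $D_n$, so $\alpha$ and $\beta$ are homotopic there. Concatenation is induced by the pinch map $\THH(k)\to\THH(k)\otimes_k\THH(k)$, for which $\sigma$ is primitive for degree reasons. So $\beta(\sigma)=\sigma+s$ with $s=\sum s_i$, and clearly $s^{p^n}=0$.

Choose exponents $e_1,\dots,e_r$ taking each of the values $1,p,\dots,p^{n-1}$ exactly $p-1$ times. The monomial $\prod s_i^{e_i}$ is nonzero in $Q$. By Lucas's theorem, its coefficient in $s^{p^n-1}$ is $((p-1)!)^n\ne0$.
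\end{proof}

For $\delta\in\{\alpha,\beta\}$, write $T_\delta=\THH(-)\otimes_{\THH(k),\delta}L$. Both maps $k[\sigma]\to L_*$ are flat, so $\pi_*T_\delta=\pi_*\THH\otimes_{k[\sigma],\delta}L_*$. Since $\THH$ is symmetric monoidal, a lift $\wt\cC$ of $\cC$ to $D_n$ gives $L$-linear equivalences
\begin{equation}\label{key}
T_\alpha(\cC)\simeq\THH(\wt\cC)\otimes_{\THH(D_n)}L\simeq T_\beta(\cC).
\end{equation}
These are natural and symmetric monoidal in $\wt\cC$.

\begin{proof}[Proof of Proposition \ref{nc}]
The $k[\sigma]$-module $\pi_*\THH(\cC)$ is finitely generated and graded. It is therefore the sum of a free module and of shifts of modules $k[\sigma]/\sigma^{j_i}$, with $j_1\le j_2\le\cdots$. By \eqref{key}, its two base changes to $Q[\sigma]$ are isomorphic. Comparing Fitting ideals gives $(\sigma^J)=((\sigma+s)^J)$ for each partial sum $J=j_1+\dots+j_m$. Both generators are monic of degree $J$, so they are equal. Thus $\binom Ji=0$ in $k$ for $0<i<p^n$, that is, $p^n\mid J$. It follows that $p^n$ divides every $j_i$.

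A summand $k[\sigma]/\sigma^j$ contributes to $\HH_*(\cC/k)$ in two degrees that differ by $2j+1>2p^n$. Under the amplitude hypothesis there is no such summand, so $\pi_*\THH(\cC)$ is free. Freeness implies Tate degeneration by \cite[Proposition 3.4]{Mat}.
\end{proof}

For Proposition \ref{grading}, we must show that \eqref{key} is compatible with the complexes \eqref{bms}. Work on an affine open $\mathrm{Spec}\,B\subset P$, on which $X$ is $\mathrm{Spec}\,A$ with $A=B/I$. Everything below is functorial in this open set.

Applied to the central lift, \eqref{key} identifies $(T_\alpha(B),T_\alpha(A))$ with $(T_\beta(B),T_\beta(A))$, as pairs consisting of an $\E{1}$-$L$-algebra and a left module over it. Call the common pair $(\Lambda,M)$. The identification is the identity on $\pi_0\Lambda=B$, because both sides are quotients of $\pi_0\THH(\wt B)$.

Put $S_\delta=T_\delta(B_\perf)$, and let $\bar S_\delta$ be the cofiber of $\Lambda\to S_\delta$. Both are $\Lambda$-bimodules. Call a $\Lambda$-module \emph{flat} if it is even and its homotopy is flat over $B$.

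\begin{lemma}\label{even}
Let $S=S_\delta$ and $\bar S=\bar S_\delta$.
\begin{enumerate}[\rm(i)]
\item If $N$ is an even left $\Lambda$-module, then $S\otimes_\Lambda N$ and $\bar S\otimes_\Lambda N$ are even.
\item If $N$ is a flat right $\Lambda$-module, then $N\otimes_\Lambda S$ and $N\otimes_\Lambda\bar S$ are flat, and $N\otimes_\Lambda M$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Using $\delta$, we have
$$\pi_*\Lambda=\Omega_B^*\otimes_kL_*,\qquad\pi_*S=B_\perf\otimes_kL_*,\qquad\pi_*M=\Omega_A^*\otimes_kL_*.$$
On the homotopy $N_*$ of an even module, $\Omega^1_B$ acts by zero. The Koszul resolution over the exterior algebra $\Omega_B^*$ therefore gives
$$\mathrm{Tor}_m^{\pi_*\Lambda}(\pi_*S,N_*)=B_\perf\otimes_B\Gamma^m(\Omega_B^1)\otimes_BN_*,$$
where $\Gamma^m$ lies in total degree $2m$. So the K\"unneth spectral sequence collapses, and $S\otimes_\Lambda N$ is even. The unit map is the inclusion of $N_*$ into the term $m=0$. It is injective since $B\to B_\perf$ is faithfully flat. Thus $\bar S\otimes_\Lambda N$ is even too.

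The same computation applies to right modules. The modules $B_\perf$, $B_\perf/B$ and $\Gamma^m(\Omega^1_B)$ are flat over $B$, so flatness is preserved. Finally, $\Omega_B^1\otimes_BA\cong I/I^2\oplus\Omega_A^1$. For flat $N$, the Koszul resolution now gives
$$\mathrm{Tor}_m^{\pi_*\Lambda}(N_*,\pi_*M)=N_*\otimes_B\Gamma_A^m(I/I^2),$$
which again lies in even total degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grading}]
Let $S_\delta^\bullet=S_\delta^{\otimes_\Lambda(\bullet+1)}$ be the Amitsur complex. Suppose that an exact functor $\Phi$ from $\Lambda$-bimodules to spectra is even on $\Lambda$ and on all tensor words in $S=S_\delta$ and $\bar S=\bar S_\delta$. The normalized complex of $\pi_*\Phi(S^\bullet)$ is then spliced from the short exact sequences
$$0\to\pi_*\Phi(\bar S^{\otimes m})\to\pi_*\Phi(S\otimes_\Lambda\bar S^{\otimes m})\to\pi_*\Phi(\bar S^{\otimes(m+1)})\to0,$$
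so it resolves $\pi_*\Phi(\Lambda)$. By Lemma \ref{even}, this applies to $\Phi=(-)\otimes_\Lambda S_\beta^j\otimes_\Lambda M$ and to $\Phi=S_\alpha^j\otimes_\Lambda(-)\otimes_\Lambda M$, for every $j$. Hence the maps
$$\pi_*(S_\alpha^\bullet\otimes_\Lambda M)\longrightarrow\mathrm{Tot}\,\pi_*(S_\alpha^\bullet\otimes_\Lambda S_\beta^\bullet\otimes_\Lambda M)\longleftarrow\pi_*(S_\beta^\bullet\otimes_\Lambda M)$$
are quasi-isomorphisms of complexes of graded $B\otimes_kL_*$-modules.

Now $S_\delta^\bullet\otimes_\Lambda M=T_\delta(A^\bullet)$, where $A^\bullet$ is the \v{C}ech nerve of $A\to B_\perf/IB_\perf$. This is a quasisyntomic cover by a quasiregular semiperfect ring. Let $\cR$ be the sheafification of $\pi_*\THH(A^\bullet)$, and omit $\iota_*$ from the notation. We have obtained an isomorphism
$$u:\cR\otimes_{k[\sigma],\alpha}L_*\simeq\cR\otimes_{k[\sigma],\beta}L_*$$
in the derived category of graded $\co_P\otimes_kL_*$-modules. By \eqref{bms}, $\cR[\sigma^{-1}]=K\otimes_kk[\sigma^{\pm1}]$, and $\cH^j(\cR)=\Omega_X^j\otimes_kk[\sigma]$ is generated in degree $2j$. For degree reasons, $\cH^j(u)=u_j\otimes1$ for some automorphism $u_j$ of $\Omega_X^j$.

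Invert $\sigma\in L_*$, which also inverts $\sigma+s$, and pass to degree zero. Both sides become $K\otimes_kQ'$, where $Q'=L_*[\sigma^{-1}]_0$. A generator $\omega$ of $\cH^j(\cR)$ becomes $\omega\otimes\sigma^j$ on the left and $\omega\otimes(\sigma+s)^j$ on the right. So $u$ restricts to a map
$$U:K\to K\otimes_kQ',\qquad\cH^j(U)=u_j\otimes(1+s/\sigma)^j.$$
By Lemma \ref{translate}(i), the element $(1+s/\sigma)^a$ depends only on $a\in\Z/p^n$, and these $p^n$ elements are linearly independent. Choose functionals $\phi_a:Q'\to k$ dual to them. The endomorphism $\Theta_a=(1\otimes\phi_a)U$ of $K$ is invertible on $\cH^j$ if $j\equiv a$, and zero on $\cH^j$ otherwise. Set
$$K_a=\mathrm{colim}\,(K\xrightarrow{\Theta_a}K\xrightarrow{\Theta_a}\cdots).$$
Then $K\to\bigoplus_aK_a$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $X$ is connected, of dimension $d\le2p-1$. It suffices to show that each $x\in H^s(X,\Omega^t_X)$ with $s+t<d$ lifts to $H^{s+t}(X,\tau^{\le t}K)$. Indeed, de Rham and Hodge cohomology then have equal dimensions in degrees $<d$. They agree in degrees $>d$ by duality, and in degree $d$ by comparing Euler characteristics.

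The category $\Perf(X)$ lifts to $\pi_0D_n=\Z/p^2$. For odd $p$, Moore \cite[Theorem B]{Moo} shows that $X$ then lifts to $\Z/p^2$. So $\tau^{\le p-1}K$ decomposes by \cite{DI}, and we may assume $t\ge p$. Then $s\le p-2$.

Let $\lambda$ be a primitive root modulo $p$. The corresponding Adams operation acts on the filtered map $\THH(X)\to\HH(X)$, and its only eigenvalue on $\pi_*\gr^i$ is $\lambda^i$ \cite[\S9.4]{BMS}. Replace all homotopy groups by their generalized $\lambda^t$-eigenspaces. This is exact, and only the $\gr^i$ with $i\equiv t\pmod{p-1}$ remain.

Since $t+p-1\ge d$, an HKR differential on $x$ must land in $H^*(X,\Omega_X^d)$. No differential hits this row, by the following argument (cf.\ \cite{AV}). The kernel of $H^*(X,\Omega^d_X)\to\HH_*(X)$ is an $H^*(X,\co_X)$-submodule. If it were nonzero, it would meet $H^d(X,\Omega_X^d)$ by Serre duality. But over $\bar k$, this group is spanned on each component by the class of a point, whose pushforward to $\HH_0(\bar k/\bar k)$ is $1$.

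Hence $x$ lifts to some $x'\in\pi_{t-s}\Fil^t\HH(X)$. By Proposition \ref{nc}, $\pi_*\THH(X)\to\HH_*(X)$ is surjective. Choose $y\in\pi_{t-s}\THH(X)$ with the same image as $x'$. For $i\le t-p+1$, we have
$$\pi_{t-s}\gr^i\THH(X)=H^{2i-t+s}(X,\tau^{\le i}K),\qquad 2i-t+s\le s+t-2p+2\le0.$$
This group vanishes unless $i=t-p+1$ and $s+t=2p-2$. In that case it is $H^0(X,\co_X)\sigma^i$. Its elements lift to $\THH(X)$ and die in $\HH(X)$, as $i\geq 1$. After subtracting one of them, we may lift $y$ to $y'\in\pi_{t-s}\Fil^t\THH(X)$.

Finally, for $i\le t-p+1$ we have $\pi_{t-s+1}\gr^i\HH(X)=H^{i-t+s-1}(X,\Omega_X^i)=0$, because $s<p$. So $\pi_{t-s}\Fil^t\HH(X)$ injects into $\HH_{t-s}(X)$, and $y'$ maps to $x'$. The image of $y'$ in $\pi_{t-s}\gr^t=H^{s+t}(X,\tau^{\le t}K)$ is the required lift of $x$.
\end{proof}

The rest of this note constructs lifts and proves Theorem \ref{counter}. By a \emph{toric quotient} we mean a separated scheme $P=U/H$, where $U\subset\mathbf A^m$ is the complement of a union of coordinate subspaces, and $H\subset\mathbf G_m^m$ is a diagonalizable group acting freely on $U$. Such a $P$ is smooth and is glued from monoid algebras. It therefore has a flat model $P_R$ over any connective $\E{\infty}$-ring $R$. Modules over $R[x_1,\dots,x_m]$ graded by the characters of $H$ give quasicoherent sheaves on $P_R$, compatibly with tensor products.

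\begin{lemma}\label{quotient}
Suppose $R$ is even, and let $e\in\pi_0R[x_1,\dots,x_m]$ be homogeneous. Then the cofiber $\co/e$ is an $\E{1}$-algebra in $\QCoh(P_R)$.
\end{lemma}

\begin{proof}
The graded $\E{2}$-ring $\mathbf S[t]$ is built from cells of even dimension, starting with $t$; see \cite{HW} and \cite[\S3]{ABMo}. As $R[x_1,\dots,x_m]$ is even, nothing obstructs a graded $\E{2}$-map $\mathbf S[t]\to R[x_1,\dots,x_m]$ with $t\mapsto e$. Base change along it is monoidal, and takes the algebra $\mathbf S=\mathbf S[t]/t$ to the cofiber of $e$.
\end{proof}

\begin{remark}\label{ci}
Tensoring these algebras together, we see that every smooth complete intersection in a toric quotient has a central lift to every $D_n$. This includes the complete intersections in $\PP^m/\mu_p$ of \cite{ABM}, whose HKR spectral sequences do not degenerate. So Theorem \ref{main}(a) applies where \cite[Theorem 2]{Dev} does not. Ishizuka and Yoshikawa \cite{IY} had already decomposed the de Rham complexes of toric complete intersections by other means.
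\end{remark}

The idea behind Theorem \ref{counter} is that a Clifford algebra can become commutative modulo $2$. From now on $p=2$.

\begin{construction}\label{fivefold}
Let $T$ be $\PP^1\times\PP^1$ minus its four torus-fixed points. The group $\mu_2$ acts freely on $T$ by scaling both affine coordinates. The invariant equation
$$e=(u_0^2+u_1^2)(v_0^2+v_1^2)+u_0u_1v_0v_1$$
equals $(1+u^2)(1+v^2)+uv$ in each standard chart. So it misses the four fixed points, even over $\Z$, and over $\FF_2$ it defines a smooth projective curve $C\subset T$.

Let $\mu=\mu_2^3$, with basic characters $\chi_0,\chi_1,\chi_2$. It acts on $T^3\times\PP^2$, the $i$th factor acting on the $i$th copy of $T$ and scaling the coordinate $a_i$ of $\PP^2$. Put
$$P=(T^3\times\PP^2)/\mu,\qquad Y=(C^3\times\PP^2)/\mu=\{e_0=e_1=e_2=0\}\subset P.$$
Then $P$ is a toric quotient, and $Y$ is a $\PP^2$-bundle over $(C/\mu_2)^3$.

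Let $W$ be the rank $3$ bundle on $P$ whose local sections are triples $(f_0,f_1,f_2)$, with $f_i$ a function of weight $\chi_i$ on $T^3\times\PP^2$. Define
$$\ell(f)=\sum a_i^3f_i,\qquad q(f)=\sum f_i^2.$$
The map $\ell$ is a surjection onto a line bundle, so $V=\ker\ell$ has rank $2$. Over $\FF_2$, set
$$\cE=\mathrm{Sym}(V)/(v^2-q(v):v\in V),\qquad X=\mathrm{Spec}_Y(\cE|_Y).$$
The map $X\to Y$ is finite and flat of degree $4$, so $X$ is projective of dimension $5$. Sending $f$ to $\sum f_i$ identifies $\mathrm{Sym}(W)/(w^2-q(w))$ with the functions on $T^3\times\PP^2$. This makes $\co_X$ a subring of $\co_{C^3\times\PP^2}$.
\end{construction}

\begin{lemma}\label{form}
The scheme $X$ is smooth and carries a nonclosed global $1$-form.
\end{lemma}

\begin{proof}
Locally, choose a unit $\epsilon_i$ of weight $\chi_i$ on the $i$th copy of $C$. Then $t_i=\epsilon_i^2$ is a function on $C/\mu_2$, and $\theta_i=dt_i/t_i$ is a closed form independent of the choice. It vanishes nowhere, because $C=\{\epsilon_i^2=t_i\}$ is smooth. Hence $\theta_0,\theta_1,\theta_2$ are linearly independent at every point of $Y$. A function $f$ of weight $\chi_i$ is an $\co_Y$-multiple of $\epsilon_i$, so $d(f^2)=f^2\theta_i$ on $Y$.

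By symmetry, it is enough to work where $a_0\ne0$. Put $b_j=a_j/a_0$, of weight $\chi_0+\chi_j$. The bundle $V$ has the basis $v_1=\epsilon_1(b_1^3,1,0)$, $v_2=\epsilon_2(b_2^3,0,1)$. So $\co_X$ is generated over $\co_Y$ by $y_j=\epsilon_j(1+b_j^3)$, subject to $y_j^2=q(v_j)$. We have
$$dq(v_j)=t_j(\theta_j+b_j^6\theta_0)\qquad(j=1,2).$$
These two forms are everywhere independent, so $X$ is smooth. Moreover,
$$\Omega_X^1=\frac{\Omega_Y^1\otimes\co_X}{(\theta_1-b_1^6\theta_0,\ \theta_2-b_2^6\theta_0)}\oplus\co_X\,dy_1\oplus\co_X\,dy_2.$$

Consider the sextic $w=a_0a_1a_2(a_0^3+a_1^3+a_2^3)$.\footnote{This sextic defines the supersingular K3 surface of Dolgachev and Kond\=o \cite{DK}.} We have
$$g:=w/a_0^6=h\,y_1y_2+b_1^4b_2^4,\qquad h=b_1b_2/(\epsilon_1\epsilon_2).$$
Both $h$ and $b_1^4b_2^4$ have weight zero, so $g$ is a function on $X$. By symmetry, $w/a_i^6$ is a function on $X\cap\{a_i\ne0\}$ for each $i$. Since $a_j^6\theta_i=a_i^6\theta_j$ on $X$, the forms $(w/a_i^6)\theta_i$ glue to a global form $\eta$.

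On our chart, $d\eta=dg\wedge\theta_0$. The form $\theta_0$ is a nonzero section of the first summand of $\Omega_X^1$. The component of $dg$ in the other two summands is $h(y_2\,dy_1+y_1\,dy_2)\neq0$. Thus $d\eta\ne0$.
\end{proof}

To lift $\cE$, we realize it as the endomorphisms of the spinor bundle of a conic fibration, following the description of Clifford algebras in \cite{Kuz}. All pushforwards below are derived.

\begin{lemma}\label{clifford}
Let $R=\MU_{(2)}$. There is an $\E{1}$-algebra $\wt\cE$ in $\QCoh(P_R)$, perfect as a module, with $\wt\cE\otimes_R\FF_2\simeq\cE$.
\end{lemma}

\begin{proof}
Let $f:\PP(W\oplus\co)\to P$ be the bundle of lines. Its total space is the toric quotient $(T^3\times\PP^2\times\PP^3)/\mu$, with new coordinates $x_0,x_1,x_2,z$. By Lemma \ref{quotient},
$$\cA=\co/\big(\textstyle\sum a_i^3x_i\big)\otimes\co/\big(z^2+\sum x_i^2\big)$$
is an $\E{1}$-algebra on its model over $R$. Define a perfect left $\cA$-module and an algebra by
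$$\wt\cS=\mathrm{cofib}\big(\cA(1)\otimes f^*f_*(\cA(-1))\to\cA\big),\qquad\wt\cE=f_*\,\mathcal{E}nd_\cA(\wt\cS),$$
where the map is evaluation. Then $\wt\cE$ is perfect, and both constructions commute with base change.

Over $\FF_2$, the algebra $\cA$ is the structure sheaf of the conic fibration $\cQ=\{z^2=q(v)\}\subset\PP(V\oplus\co)$, a double cover of $\PP(V)$. Let $\cS$ be the pullback of $\cE$ to $\PP(V)$. It is an $\co_\cQ$-algebra, with $z$ acting as the tautological vector $v$. Locally, complete $v$ to a basis $v,v'$ of $V$; then $\cS=\co_\cQ\oplus\co_\cQv'$. This gives an exact sequence
$$0\to\co_\cQ\to\cS\to\det V\otimes\co_\cQ(1)\to0.$$
Since $\PP(V)$ is a $\PP^1$-bundle, $f_*\cS=\cE$ and $f_*(\cS(-1))=0$. The connecting map $\det V\otimes\co_\cQ(1)[-1]\to\co_\cQ$ thus becomes an equivalence under $f_*((-)(-1))$. As $f_*\co_\cQ=\co_P$, it is the evaluation map. Therefore $\wt\cS\otimes_R\FF_2\simeq\cS$.

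The same sequence and the same vanishing show that evaluation at $1$ is an equivalence $f_*\mathcal{E}nd_\cQ(\cS)\to f_*\cS=\cE$. The algebra map $\cE\to f_*\mathcal{E}nd_\cQ(\cS)$ given by multiplication is a section of it, and hence is an equivalence too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $X$ from Construction \ref{fivefold}; Lemma \ref{form} provides the $1$-form. Set
$$\wt\co=\wt\cE\otimes\co/e_0\otimes\co/e_1\otimes\co/e_2.$$
This is an $\E{1}$-algebra on $P_R$ that lifts $\co_X$, so its $\infty$-category of modules lifts $\QCoh(X)$. As a module, $\wt\co$ is perfect and is supported on $Y_{\Z_{(2)}}$, which is proper. So the lift is proper.

Every point of $Y_{\Z_{(2)}}$ specializes to characteristic $2$. By Nakayama's lemma, $\co'=\wt\co\otimes_R\Z_{(2)}$ is therefore a coherent sheaf of algebras, flat over $\Z_{(2)}$. Consequently $\wt\co$ is connective.

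Smoothness of the lift means that the diagonal bimodule is perfect, which is a local condition on $P\times P$. A connective module over a connective $\E{1}$-ring is perfect if its base change to $\pi_0$ is. So we may replace $\wt\co$ by $\co'$. Finite projective dimension of the coherent bimodule $\co'$ can be checked at the closed points of its support, which have characteristic $2$. By flatness it can then be checked modulo $2$, where it holds because $X$ is smooth.

Base change along the $\E{3}$-maps $\MU_{(2)}\to\BPP\to\BP{n-1}$ gives smooth and proper lifts for all $n$. For $n\ge3$ we have $\dim X=5<2^n$.
\end{proof}

\begin{remark}
The lift of $\co_X$ just constructed is an $\E{1}$-algebra over an $\E{\infty}$-lift of $\co_P$, along the finite map $X\to P$. So in Theorem \ref{main}(a), one can weaken neither $\E{2}$ to $\E{1}$ nor ``closed immersion'' to ``finite morphism''. Also, $X$ does not lift to $\Z/4$, since global $1$-forms on liftable smooth proper schemes are closed \cite{DI}. Yet $\Perf(X)$ lifts to $\Z_{(2)}$. Thus the result of \cite{Moo} used above fails for $p=2$.
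\end{remark}

\begin{remark}
Two questions are left open. For odd $p$ and $\dim X\ge2p$, we do not know whether the HKR hypothesis in Theorem \ref{main}(c) is necessary. And although Petrov's example shows that the bound $p^n$ in Theorem \ref{main}(a) is optimal for $n=1$, we do not know whether it is optimal for $n\ge2$.
\end{remark}

\end{document}
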